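\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\def\om{\omega}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\T{\mathcal T}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\Z{\mathcal Z}
\def\Lab{\mathcal L}
\def\St{\mathcal S}
\def\HF{\mathrm{HF}}
\def\bD{\mathbf{\Delta}}
\def\Linf{L_{\om_1\om}}

\begin{document}

\title[Definability in the Wadge degrees of partitions]{Rigidity and definability in the Wadge degrees of Borel partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

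\begin{abstract}
Let $3\leq k<\om$. We show that every Wadge degree of a Borel $k$-partition of $\om^\om$ has a canonical finite description in terms of Wadge degrees of sets. We deduce that every such degree is $\Linf$-definable from the degrees of the constant functions. Thus the automorphism group of the structure is $S_k$, which answers a question of Selivanov. We also show that the degrees of the $\bD^0_2$ $k$-partitions are bi-interpretable with the hereditarily finite sets over finitely many copies of $(\om_1,<)$, and that their first-order theory is computably isomorphic to true first-order arithmetic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wadge \cite{Wad83} compared sets of reals by continuous reductions, and found that the Borel sets are almost well-ordered. An ordering this simple says little about its own elements. One can exchange any non-self-dual degree with its dual and leave everything else in place. The picture changes when sets are replaced by partitions into three or more pieces.

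\begin{definition}
Fix $k$ with $3\leq k<\om$. A {\em $k$-partition} is a function $\A\colon\om^\om\to k$. We write $\A\leq_w\B$ if $\A=\B\circ\theta$ for some continuous $\theta\colon\om^\om\to\om^\om$. Let $\W$ be the partial ordering of the degrees of the Borel $k$-partitions, with a least element $\emptyset$ added for convenience. Let $\V$ be the initial segment consisting of $\emptyset$ and the $\bD^0_2$ degrees. The degrees $0,\dots,k-1$ of the constant functions are called {\em colors}.
\end{definition}

By a theorem of van Engelen, Miller and Steel \cite{EMS}, $\W$ is a well-quasi-ordering (wqo). Following work of Hertling \cite{Her93}, Selivanov \cite{Sel07} identified $\V$ with the countable well-founded $k$-labeled forests, ordered by homomorphisms. Kihara and Montalb\'an \cite{KM} described all of $\W$ by means of transfinitely nested forests.

The usual questions about a degree structure concern its automorphisms, its definable relations, and its theory. For the degrees given by {\em finite} forests, Kudinov and Selivanov \cite{KS07,KS09} characterized the definable relations and showed that the theory is computably isomorphic to true first-order arithmetic. See \cite{Sel23} for finite nested forests, and \cite{Sel20} for a survey. For infinite forests we have the following.

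\begin{theorem}[Kudinov--Selivanov--Zhukov \cite{KSZ}]
Every element of $\V$ is $\Linf$-definable in $\V$ with the colors as parameters. Hence the automorphism group of $\V$ is $S_k$.
\end{theorem}

In the list of open problems that closes \cite{Sel22}, Selivanov raises the three questions for the full Borel structure, and singles out $\Linf$-definability. (He works with the $\sigma$-join-irreducible degrees, which have the same automorphism group as $\W$.) One difficulty is that every degree outside $\V$ has uncountably many predecessors, so that a countable formula cannot list them. Our first theorem determines the automorphism group.

\begin{theorem}\label{thm:rigid}
Every element of $\W$ is $\Linf$-definable in $\W$ with the colors as parameters. Hence every automorphism of $\W$ is induced by a permutation of the colors. Moreover, for each finite $n\geq1$, the set of $\bD^0_n$ degrees is first-order definable in $\W$ without parameters.
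\end{theorem}

Our second theorem determines the first-order definable relations and the theory of $\V$. True first-order arithmetic is known to be a lower bound for this theory. Since the quantifiers range over infinite well-founded forests, the evident upper bound is second-order arithmetic, and we know of no better one in the literature. Let $\Omega$ be the disjoint union of $\binom k2$ copies of $(\om_1,<)$, with a predicate for each copy. Let $\HF(\Omega)$ be the structure of the hereditarily finite sets with urelements from $\Omega$.

\begin{theorem}\label{thm:theory}
With the colors named, $\V$ is bi-interpretable with $\HF(\Omega)$. The first-order theory of $\V$ is computably isomorphic to true first-order arithmetic.
\end{theorem}

We do not determine the complexity of the theory of $\W$; see Remark \ref{rem:open}.

Both proofs describe a degree by the minimal degrees that do not fit inside it. Montalb\'an \cite{Mon06} used minimal excluded objects in a similar way to obtain finite invariants for scattered linear orderings. Let us call the non-self-dual degrees {\em trees}.

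\begin{definition}
We say that $Y$ is {\em bounded in} $X$, and write $Y\prec X$, if $Y\leq T\leq X$ for some tree $T$. An {\em obstruction} of $X$ is a minimal degree that is not bounded in $X$, and $M(X)$ is the set of obstructions of $X$. A degree $X\neq\emptyset$ is {\em critical} if $X\in M(X)$.
\end{definition}

The set $M(X)$ is finite and determines $X$. We would like to describe its members in the same way, and so on. We will see that only critical degrees can keep this process from ending. The main step is to show that these are just degrees of sets.

\begin{proposition}\label{prop:critical}
A partition of critical degree takes exactly two values.
\end{proposition}

This gives finite names for all Borel degrees (Theorem \ref{thm:names}). We introduce the names in Section \ref{sec:names} and prove Proposition \ref{prop:critical} in Section \ref{sec:critical}. Theorem \ref{thm:rigid} is proved in Section \ref{sec:def}, and Theorem \ref{thm:theory} in Section \ref{sec:theory}.

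\section{The Wadge degrees of $k$-partitions}

\subsection{Nested trees}

We recall the terms of \cite{KM}, where $s_\alpha t$ is written $\langle t\rangle^{\om^\alpha}$. A {\em label term} is a color, or is of the form $s_\alpha t$ with $\alpha<\om_1$ and $t$ a tree term. A {\em tree term} is of the form $u\to f$ with $u$ a label term and $f$ a forest term. A {\em forest term} is a countable, possibly empty, join $\bigsqcup_n t_n$ of tree terms. We identify $u$ with $u\to\emptyset$.

Each term has a value in $\W$, which depends only on the values of its immediate subterms, and $\sqcup$ is interpreted as the least upper bound. The values of label terms are called {\em labels}, and are denoted by $u,v$. We write $\T$ for the set of trees. Thus $\A$ has its degree in $\T$ if and only if there is no continuous $\theta$ with $\A(\theta(x))\neq\A(x)$ for all $x$. We use the results of \cite{KM} in the following form.

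\begin{theorem}[Kihara--Montalb\'an \cite{KM}]\label{thm:KM}
Every degree is the value of a forest term, and the trees are the values of the tree terms. Furthermore:
\begin{enumerate}
\item A tree that is below a countable join is below one of the summands.
\item $u\to F\leq v\to G$ if and only if either $u\leq v$ and $F\leq v\to G$, or $u\to F\leq G$.
\item Each $s_\alpha\colon\T\to\T$ is an order embedding that fixes the colors, $T\leq s_\alpha T$, and $s_\beta s_\alpha=s_\alpha$ for $\beta<\alpha$.
\item The $\bD^0_1$ degrees are the joins of colors. For $n\geq1$, the $\bD^0_{n+1}$ degrees are those generated by countable joins and the operations $s_0T\to\cdot$, where $T$ is a $\bD^0_n$ tree.
\end{enumerate}
\end{theorem}

We use (1) without mention, and refer to (2) as the {\em root rule}. The {\em colors of $X$} are the colors below $X$. They are the ones that occur in any term for $X$.

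If we evaluate the outermost label terms in a term for $X$, we obtain a countable well-founded forest whose nodes carry labels. We call it a {\em presentation} of $X$. Its roots are its minimal nodes, and $X_t$ denotes the tree presented by the node $t$ and the nodes above it. Unwinding (1) and (2), we see that $X\leq Y$ if and only if there is a {\em homomorphism} between their presentations. This is an order-preserving map, not necessarily injective, that sends each node to a node whose label is at least as large. In particular:

\begin{observation}\label{obs:node}
$Y\leq u\to F$ if and only if, for every node $t$ in a given presentation of $Y$, either the label of $t$ is below $u$ or $Y_t\leq F$.
\end{observation}

Consider a tree term of least rank for a tree $T$. If $T$ is not a label, we get $T=u\to F$ with $u,F<T$, and we put $\rho(T)=u$. If $T$ is a label, we put $\rho(T)=T$. In that case the root rule shows that the term is a label term, so either $T$ is a color or $T=s_\alpha U$ with $U<T$. In all cases the root rule gives
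\[
v\to T=T\iff v\leq\rho(T).
\]
So the {\em root label} $\rho(T)$ depends only on $T$.

\subsection{Inverting the jumps}

Let $\Lab_\alpha=s_\alpha[\T]$. These sets decrease with $\alpha$, and $\Lab_0$ is the set of labels. The next lemma is a combinatorial form of the jump inversion of \cite{KM}. An {\em expression} is like a term, except that arbitrary labels may be used as constants in place of label terms, and arbitrary degrees may be used as constants in joins.

\begin{lemma}\label{lem:inv}
For all $X$ and $\alpha$ there is a unique degree $r_\alpha X$ such that, for all trees $T$,
\[
s_\alpha T\leq X\iff T\leq r_\alpha X,\qquad X\leq s_\alpha T\iff r_\alpha X\leq T.
\]
Indeed, $X$ is the value of an expression built from constants $s_\alpha q$ with $q\in\T$ by joins, $\to$, and the $s_\beta$ with $\beta<\alpha$. For any such expression, $r_\alpha X$ is the join of the $q$'s.
\end{lemma}

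\begin{proof}
To get the expression, cut a term for $X$ at its maximal label subterms that are colors or start with some $s_\gamma$, $\gamma\geq\alpha$. Let $u\in\Lab_\alpha$. By the root rule, $u\leq v\to G$ if and only if $u\leq v$ or $u\leq G$, and $v\to G\leq u$ if and only if $v\leq u$ and $G\leq u$. For $\beta<\alpha$ we have $u=s_\beta u$, so $u$ compares with $s_\beta U$ as it does with $U$. By induction on the expression, $u\leq X$ if and only if $u$ is below some constant, and $X\leq u$ if and only if all the constants are below $u$. Uniqueness holds because a degree is determined by the trees below it.
\end{proof}

Note that $r_\alpha X\leq X$, and that these two degrees have the same colors.

\begin{lemma}\label{lem:levels}
$\Lab_{\alpha+1}=\bigcap_n s_\alpha^n[\T]$, and $\Lab_\lambda=\bigcap_{\alpha<\lambda}\Lab_\alpha$ for limit $\lambda$.
\end{lemma}

\begin{proof}
The inclusions from left to right are clear, and the colors belong to all these sets. Let $T=s_\gamma U$ with $U<T$. Then $s_\gamma T\neq T$, so $\gamma$ is the largest ordinal with $T\in\Lab_\gamma$. This settles the limit case. Suppose that $T=s^n_\alpha U_n$ for all $n$. Then $U_n=s_\alpha U_{n+1}\geq U_{n+1}$. So some $U_n$ is fixed by $s_\alpha$, and hence so is $T$. Therefore $\gamma>\alpha$.
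\end{proof}

\subsection{Consequences of determinacy}

If $\A\not\leq_w\B$, then Player I wins the Wadge game, by Borel determinacy. This gives {\em Wadge's lemma}: there is a continuous $\theta$ such that $\A(\theta(x))\neq\B(x)$ for all $x$.

Let $p$ be a pair of distinct colors. A degree is {\em $p$-colored} if all its colors are in $p$. For such $X$, let $\check X$ be the result of exchanging the two members of $p$. This operation preserves the ordering, trees, and labels. For $p$-colored $X$ and $Y$, Wadge's lemma says that $X\leq Y$ or $\check Y\leq X$. Also, $X$ is a tree if and only if $\check X\not\leq X$.

\begin{lemma}\label{lem:games}
\begin{enumerate}
\item For all $X$ and $p$ there is a $p$-colored tree $S\not\leq X$. If $X\in\V$, we can take $S\in\V$.
\item If $T$ is a tree and $Z$ is minimal with $Z\not\leq T$, then $T\not\leq Z$.
\item Each element of $\V$ has countably many predecessors.
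\item Both in $\W$ and in $\V$, a degree is a tree if and only if it is not the least upper bound of the degrees strictly below it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\A$ have degree $0\to X$, and let $\B(x)$ be the least member of $p$ other than $\A(x)$. As $\A$ is non-self-dual, $\B\not\leq_w\A$. So some tree below the degree of $\B$ is not below $X$.

(2) Let $\A$ have degree $T$. Wadge's lemma gives a $\B$ of degree at most $Z$ that differs from $\A$ at every point. A reduction in either direction between $\A$ and $\B$ would make $\A$ self-dual. So $\B$ has degree $Z$ by minimality, and $T\not\leq Z$.

(3) Let $\T_\xi$ be the set of trees that have a presentation of rank less than $\xi$ whose labels are colors. We show by induction that $\T_\xi$ is countable and downward closed in $\T$. A member of $\T_{\xi+1}$ is of the form $c\to F$, where $F$ is the join of a downward closed subset of $\T_\xi$. A countable wqo has countably many such subsets. Now let $S\leq c\to F$ be a tree with $S\not\leq F$. By Observation \ref{obs:node}, $S=c\to\bigsqcup_tS_t$, where $t$ ranges over the nodes whose label is not $c$, and $S_t\leq F$ for these $t$. So $S\in\T_{\xi+1}$.

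(4) A degree that is not a tree is a countable join of smaller degrees. Let $T$ be a tree. We need an upper bound for $\{Y:Y<T\}$ that is not above $T$. In $\V$ we take the join, using (3). In $\W$, let $\A$ have degree $T$ and be $\bD^0_\xi$. Using a $\mathbf\Sigma^0_\xi$-complete set, choose for each color $c$ a Borel partition $\G_c$ that omits $c$ and to which every $\bD^0_\xi$ partition omitting $c$ reduces. Put
\[
\G(x,z_0,\dots,z_{k-1})=\G_{\A(x)}(z_{\A(x)}).
\]
This value is never $\A(x)$, so $\A\not\leq_w\G$. Let $\B<_w\A$, and take $\theta$ from Wadge's lemma. For each $c$ there is a continuous $\eta_c$ with $\G_c(\eta_c(x))=\B(x)$ whenever $\B(x)\neq c$. Then $(\theta,\eta_0,\dots,\eta_{k-1})$ reduces $\B$ to $\G$.
\end{proof}

\section{Obstructions and finite names}\label{sec:names}

\subsection{Obstructions}

Note that $X\prec X$ if and only if $X$ is a tree. Call $X\neq\emptyset$ {\em directed} if the degrees bounded in $X$ are closed under binary joins. If such an $X$ is below $Y\sqcup Y'$, then it is below $Y$ or below $Y'$. Since a wqo is a finite union of directed subsets, every degree is the join of a unique finite antichain of directed degrees, its {\em components}. We write $X^<$ for $\{Y:Y<X\}$, and we call distinct degrees $X$ and $Z$ {\em twins} if $X^<=Z^<$.

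\begin{observation}\label{obs:twins}
Twins are incomparable trees, and their join is critical.
\end{observation}

\begin{proof}
They are incomparable because $X\notin X^<$. So neither is the least upper bound of $X^<$. Hence both are trees, and $X\sqcup Z$ is not. If $Y<X\sqcup Z$, then, say, $Z\not\leq Y$. Every tree below $Y$ is then below $X$ or strictly below $Z$, so $Y\leq X$.
\end{proof}

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item $M(X)$ is finite, and $Y\prec X$ if and only if no member of $M(X)$ is below $Y$.
\item $X\leq X'$ if and only if each member of $M(X')$ is above a member of $M(X)$.
\item If $X$ is directed, or a tree, or in $\V$, then so are its obstructions.
\item If $X\neq\emptyset$ and $Z\in M(X)$, then $Z\neq\emptyset$ and $Z^<\subseteq X^<$. If $Z^<=X^<$, then $X\sqcup Z$ is critical.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\W$ is a wqo. Part (2) follows, as $X\leq X'$ if and only if every degree bounded in $X$ is bounded in $X'$.

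For (3), let $Z\in M(X)$. If $X$ is directed, then some component of $Z$ is unbounded in $X$, and so equals $Z$. If $X$ is a tree, then some tree below $Z$ is not below $X$, and so equals $Z$. Suppose $X\in\V$ and $Z\notin\V$. Then some label $u\leq Z$ has two distinct colors $i,j$. Take an $\{i,j\}$-colored tree $S\in\V$ with $S\not\leq X$. Then $S\leq u$ by Observation \ref{obs:node}. So $S<Z$, against minimality.

For (4), we have $\emptyset\prec X$, so $Z\neq\emptyset$. If $X<Z$, then $X\prec X$, so $X$ is a tree, contradicting Lemma \ref{lem:games}(2). Thus each $Y<Z$ is bounded in $X$ and differs from $X$. If $Z^<=X^<$, then either $X=Z$ is critical, or $X$ and $Z$ are twins.
\end{proof}

The downward closed subsets of a wqo are well-founded under inclusion. So (4) has the following consequence.

\begin{corollary}\label{cor:seq}
If $X_0\neq\emptyset$ and $X_{n+1}\in M(X_n)$ for all $n$, then $X_n\sqcup X_{n+1}$ is critical for all large $n$.
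\end{corollary}

\subsection{Names}

An {\em atom} is a directed degree with at most two colors. Thus the atoms are classical Wadge degrees, with one copy for each pair of colors.

\begin{observation}\label{obs:atom}
If $A$ is a $p$-colored atom, then $M(A)$ consists of $\check A$ and the colors outside $p$.
\end{observation}

\begin{proof}
These degrees form an antichain, and none is bounded in $A$. Let $Y$ be $p$-colored with $\check A\not\leq Y$. There is a tree $T\leq A$ with $\check T\not\leq Y$, and then $Y\leq T$ by Wadge's lemma.
\end{proof}

\begin{definition}
The {\em name} of an atom is the atom itself, viewed as an urelement. The {\em name} of any other directed degree is the set of the names of its obstructions.
\end{definition}

For instance, if $k=3$, the name of $0\to(1\sqcup2)$ is $\{1\to0,\ 2\to0,\ 1\to2,\ 2\to1\}$.

\begin{theorem}\label{thm:names}
Every directed degree in $\W$ has a name, which is an atom or a hereditarily finite set of atoms. The ordering of the directed degrees is computed from their names, and from the ordering and duality of the atoms, by a finite recursion.
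\end{theorem}

\begin{proof}[Proof from Proposition \ref{prop:critical}]
Suppose $X$ has at least three colors and $Z\in M(X)$. Then $X\sqcup Z$ is not critical, so $Z^<\subsetneq X^<$. Thus the definition of names is a well-founded and finitely branching recursion. To compare two degrees that are not both atoms, apply Lemma \ref{lem:M}(2), using Observation \ref{obs:atom} if one of them is an atom. This lowers the larger of the ranks of the two names.
\end{proof}

\section{Proof that critical degrees have two colors}\label{sec:critical}

We will use the following lemma to rebuild a critical degree out of smaller pieces.

\begin{lemma}\label{lem:mirror}
Let $X$ be critical, and let $t$ be an expression for $X$ all of whose colors occur inside constants. Form $t^*$ by replacing each occurrence of a constant $H$ by a constant $H^*$ with $H^*\not\prec H$ and $H^*\prec X$, labels being used in place of label terms. Suppose that each application of $\to$ or of an $s_\beta$ in $t^*$ has a value bounded in $X$ whenever its arguments do. Then $X$ is the value of a subexpression of $t^*$.
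\end{lemma}

\begin{proof}
We show by induction that $e^*\not\prec e$ for every subexpression $e$ of $t$. For $s_\beta$, use that it is an order embedding. If $u^*\to f^*\leq u\to f$, then $u^*\leq u$ or $f^*\prec f$ by the root rule. If $\bigsqcup_ne_n^*\prec\bigsqcup_ne_n$, then a tree witnessing this is below some $e_n$, and so $e_n^*\prec e_n$.

Thus $t^*\not\prec X$. Take a subexpression of $t^*$ of least rank that is unbounded in $X$. By the hypotheses it is a join of degrees bounded in $X$, and so it is below $X$. As $X$ is critical, it equals $X$.
\end{proof}

We now prove Proposition \ref{prop:critical} by induction along the well-founded ordering $\W$. Let $X$ be critical. It is neither $\emptyset$ nor a tree, so it has at least two colors.

\subsection{Degrees that are not directed}

Suppose there are trees $T,T'\leq X$ whose join is unbounded in $X$. Then $X=T\sqcup T'$, and $T$ and $T'$ are incomparable. If $Y<T$, then $Y\sqcup T'<X$. So $Y\sqcup T'$ is below a tree below $X$, and that tree can only be below $T'$. Thus $Y<T'$. By symmetry, $T$ and $T'$ are twins. Let $P=T^<=(T')^<$.

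{\bf Case 1,} {\em One of the twins is a label}. Say $T$ is. If $T$ is a color, then so is $T'$, and we are done. Otherwise $T=s_\alpha U$ with $U<T$. Since $T'\not\leq T$, Lemma \ref{lem:inv} gives a tree $U'\not\leq U$ with $s_\alpha U'\leq T'$. As $s_\alpha U'\notin P$, we have $s_\alpha U'=T'$. Since $s_\alpha$ is an embedding, $U$ and $U'$ are incomparable and have the same trees strictly below them. So they are twins. Their join is critical, and it is strictly below $X$ because it is not above $T$. By the induction hypothesis it has two colors, and hence so does $X$.

{\bf Case 2,} {\em Neither twin is a label}. Let $T_n$ be $T$ for even $n$ and $T'$ for odd $n$. We construct labels $u_n\in P$ and degrees $F_n\in P\setminus\{\emptyset\}$ such that
\[
T_n=u_n\to F_n,\qquad u_{n+1}\in M(u_n),\qquad F_{n+1}\in M(F_n).
\]
We have $u_0$ and $F_0$ because $T$ is not a label. Suppose $u_n$ and $F_n$ are given. By Observation \ref{obs:node}, $T_{n+1}$ has a node $t$ with label $v\not\leq u_n$ such that $S=(T_{n+1})_t\not\leq F_n$. Choose $u_{n+1}\in M(u_n)$ below $v$, and $F_{n+1}\in M(F_n)$ below $S$. By Lemma \ref{lem:inv}, an obstruction of a label is a label. The tree $u_{n+1}\to F_{n+1}$ is below $S$, and by the root rule it is not below $T_n$. So it equals $T_{n+1}$. By Lemma \ref{lem:M}(4) we have $F_n\notin F_{n+1}^<$, while $F_n\in P$. Hence $F_{n+1}\neq T_{n+1}$, that is, $F_{n+1}\in P$. In the same way $u_{n+1}\in P$.

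By Corollary \ref{cor:seq}, fix $n$ such that $u_n\sqcup u_{n+1}$ and $F_n\sqcup F_{n+1}$ are critical. They are below both twins, so each has two colors by the induction hypothesis. Let $i,j$ be the colors of $u_n\sqcup u_{n+1}$. If both are colors of $F_n$, then $X$ is $\{i,j\}$-colored. Otherwise, say, $i\not\leq F_n$. Then $u_{n+1}\to i$ is below $T_{n+1}$ and not below $T_n$, so it equals $T_{n+1}$. Since all colors of $X$ lie in $P$, again $X$ is $\{i,j\}$-colored.

\subsection{Directed degrees}

Now suppose that $X$ is directed. If $\alpha$ exceeds all the ordinals in a term for $X$, then $r_\alpha X$ is the join of the colors of $X$, which is not directed. So there is a least $\alpha$ with $r_\alpha X<X$.

{\bf Case 3,} $\alpha>0$. For $\beta<\alpha$ we have $r_\beta X=X$, so the trees below $X$ are closed under $s_\beta$. If $u$ and $F$ are bounded in $X$, they are below a single tree $T\leq X$, and then $u\to F\leq s_0T\leq X$.

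We claim that $D=r_\alpha X$ is critical. It is not a tree, as otherwise $X=s_\alpha D$. Let $D'\leq D$ be unbounded in $D$, and take an expression for $X$ as in Lemma \ref{lem:inv}. For each of its constants $s_\alpha q$ we have $D'\not\leq q$. So we can replace it by $s_\alpha q^*$, where $q^*\leq D'$ is a tree and $q^*\not\leq q$. By Lemma \ref{lem:mirror}, $X$ is the value of an expression of the same kind in the new constants. Hence $D\leq D'$, which proves the claim. By the induction hypothesis $D$ has two colors, and so does $X$.

{\bf Case 4,} $\alpha=0$. Call a label $u$ {\em recurrent} if $u\to Y\leq X$ whenever $Y\prec X$. The recurrent labels are downward closed, and there are finitely many minimal non-recurrent ones. Since $X$ is directed, there is a tree $T_0\leq X$ such that $u\to T_0\not\leq X$ for every non-recurrent $u$.

A pair of degrees $(D,G)$ is a {\em frame} if
\begin{itemize}
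\item $s_0q$ is recurrent for every tree $q\leq D$;
\item $\emptyset\neq G\prec X$; and
\item $X$ is generated from degrees below $G$ by countable joins and the operations $s_0q\to\cdot$ with $q\leq D$.
\end{itemize}
To obtain a frame, take a presentation of $X$. The nodes $t$ with $T_0\leq X_t$ form an initial segment, and their labels $s_0q$ are recurrent. Let $D$ be the join of these $q$. The join of the remaining trees $X_t$ is not above $T_0$, so by criticality it is below some tree $G\leq X$.

Let $(D,G)$ be any frame. Since $X$ is not a tree, there is a tree $T\leq X$ with $T\not\leq G$. In particular $D\neq\emptyset$. If $s_0q$ is recurrent, then $s_0q\to T\leq X$. A homomorphism witnessing this cannot send the root into one of the generators below $G$, so $q\leq D$. Thus {\em all frames have the same first coordinate} $D$. We have $D\leq r_0X<X$. Moreover $D$ is not a tree, as otherwise $X=s_0D\to G$.

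Next we claim:
\begin{equation}\label{eq:frame}
\parbox{0.82\textwidth}{If $(D,G)$ is a frame, $D'\leq D$, $D'\not\prec D$, $G'\prec X$ and $G'\not\prec G$, then $(D',G')$ is a frame.}
\end{equation}
Indeed, take the expression for $X$ given by the frame. Replace each generator by $G'$, and each label $s_0q$ by some $s_0q^*$ with $q^*\leq D'$ and $q^*\not\leq q$. The new labels are recurrent, so Lemma \ref{lem:mirror} applies.

Taking $G'=T$ in \eqref{eq:frame}, we see that $D'=D$. So $D$ is critical, and by the induction hypothesis it has exactly two colors $i,j$. Starting from a frame $(D,G_0)$, we use \eqref{eq:frame} to get frames $(D,G_n)$ with $G_{n+1}\in M(G_n)$: choose $G_{n+1}$ below a tree that is below $X$ and not below $G_n$. For some $n$, the degree $G_n\sqcup G_{n+1}$ is critical. It is bounded in $X$, so it has two colors by the induction hypothesis. If $i$ and $j$ are both colors of $G_n$, then the frame $(D,G_n)$ shows that $X$ is $\{i,j\}$-colored. If, say, $i\not\leq G_n$, then $(D,i)$ is a frame by \eqref{eq:frame}, and we reach the same conclusion.

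This completes the proofs of Proposition \ref{prop:critical} and Theorem \ref{thm:names}.

\section{Definability}\label{sec:def}

Let $\St$ be either $\W$ or $\V$. Unless we say otherwise, {\em definable} means first-order definable in $\St$ with the colors as parameters. By Lemmas \ref{lem:games}(4) and \ref{lem:M}(3), trees, boundedness, obstructions and components are definable. A degree is {\em self-dual} if it is neither $\emptyset$ nor a tree.

\subsection{Adding a root}

\begin{lemma}\label{lem:meet}
Every $X\in\St$ is the meet of at most three self-dual degrees in $\St$.
\end{lemma}

\begin{proof}
For $\emptyset$, use $0\sqcup1$, $0\sqcup2$ and $1\sqcup2$. Let $X$ be a tree. By Lemma \ref{lem:games}(1), it has a $p$-colored obstruction for every $p$. Since $k\geq3$, it has two distinct obstructions $Z$ and $Z'$. By Lemma \ref{lem:games}(2), $X\sqcup Z$ and $X\sqcup Z'$ are self-dual. Their meet is $X$, because a tree below both $Z$ and $Z'$ is strictly below $Z$, and hence below $X$.
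\end{proof}

\begin{lemma}\label{lem:root}
For each color $c$, the map $X\mapsto c\to X$ is definable.
\end{lemma}

\begin{proof}
For self-dual $F$ and $G$, write $F\sqsubset G$ if $F\leq G$ and $F\not\prec G$. In that case the root rule gives
\begin{equation}\label{eq:link}
d\to F\leq e\to G\iff d=e
\end{equation}
for all colors $d,e$. Let $R(F)$ be the set of minimal trees above $F$. Every tree above $F$ is above some $d\to F$, and $F\sqsubset F$. So $R(F)=\{d\to F:d<k\}$. By \eqref{eq:link}, if $F\sqsubset G$, then $\leq$ defines a bijection from $R(F)$ to $R(G)$ that preserves the color of the root.

Let $K$ be the join of all the colors, and let $d,e$ be distinct colors other than $c$. For every self-dual $F$ there is a chain
\[
F\sqsubset G_1\sqsupset G_2\sqsupset G_3\sqsubset K\sqsupset d\sqcup e .
\]
If $F$ has the color $i$ and misses the color $j$, take $G_1=F\sqcup j$ and $G_2=G_3=i\sqcup j$. If $F$ has all the colors, let $S\not\leq F$ be a $\{0,1\}$-colored tree and let $i$ be a color of $S$. Then take $G_1=F\sqcup S$, $G_2=S\sqcup2$ and $G_3=i\sqcup2$. Along any such chain, $c\to F$ corresponds to the only member of $R(d\sqcup e)$ that has the color $c$. This defines $c\to F$.

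For arbitrary $X$, Observation \ref{obs:node} and Lemma \ref{lem:meet} show that $c\to X$ is the greatest lower bound of the degrees $c\to F$ with $F\geq X$ self-dual.
\end{proof}

\subsection{Coding finite sets}

\begin{lemma}\label{lem:code}
There is a formula $\psi(x,y;\bar z)$ such that the relations it defines in $\St$, as $\bar z$ varies, are exactly the finite binary relations.
\end{lemma}

\begin{proof}
Call a tree {\em special} if it has at least three colors and its root label is $0$ or $1$. If $F$ is self-dual, then $0\to(1\to(2\to F))$ and $1\to(2\to(0\to F))$ are special. A tree $T$ with $\rho(T)\neq c$ is the least $Y$ such that $c\to Y=c\to T$. So from these two special trees we can define $2\to F$ and $0\to F$, whose meet is $F$. By Lemma \ref{lem:meet}, there is a definable partial map from the $6$-tuples of special trees onto $\St$. It is thus enough to code the finite sets of $12$-tuples of special trees.

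For $i=1,2$, an {\em $i$-tag} is a tree with root label $0$ whose colors are exactly $0$ and $i$. Say that $C$ {\em pairs $a$ with $S$} if $C$ has a component $2\to(S\sqcup a\sqcup b)$, where $S$ is special, $a$ is a $1$-tag, $b$ is a $2$-tag, and $a,b\not\leq S$. By the root rule this component determines $S\sqcup a\sqcup b$, whose own components are $S$, $a$ and $b$. So each $C$ makes finitely many pairings. Let $(C^l)_{l<12}$ code the finite set of all $(S^l)_{l<12}$ for which there is an $a$ such that each $C^l$ pairs $a$ with $S^l$.

Let special trees $S^l_n$ be given for $n\leq m$ and $l<12$. By Lemma \ref{lem:games}(1), take a $\{0,1\}$-colored tree $A\in\St$ that is below none of them. Put $a_0=0\to(A\sqcup\check A)$ and $a_{n+1}=0\to(a_n\sqcup\check a_n)$. These are strictly increasing $1$-tags. Choose $2$-tags $b_n$ in the same way, and let
\[
C^l=\bigsqcup_{n\leq m}2\to(S^l_n\sqcup a_n\sqcup b_{m-n}).
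\]
If the $n$-th summand is below the $n'$-th, then $a_n\leq a_{n'}$ and $b_{m-n}\leq b_{m-n'}$, so $n=n'$. Thus the summands are the components of $C^l$, and $(C^l)_{l<12}$ codes the given set.
\end{proof}

It follows that $\HF(\St)$ is interpretable in $\St$, with each urelement definably matched to itself. We represent a set by a copy of the membership graph of its transitive closure, together with the finite function that identifies the urelements. Equality and membership are then expressed by the existence of finite isomorphisms. In particular, {\em the map sending a directed degree to its name is definable}.

\subsection{Recognizing labels}

We now work in $\W$. The third color lets us detect the root label of a set, by asking whether a certain family of degrees has a greatest element.

\begin{lemma}\label{lem:rho}
For each pair $p$, the restriction of $\rho$ to the $p$-colored trees is definable.
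\end{lemma}

\begin{proof}
Say $p=\{0,1\}$. In this proof $A$, $B$ and $C$ are $p$-colored trees. Let $\K$ be the set of degrees that have no colors other than $0,1,2$ and are above neither $2\to0$ nor $2\to1$. A presentation gives a member of $\K$ exactly when each label is $2$ or is $p$-colored, and every node above a node labeled $2$ is labeled $2$.

For $Y\in\K$, let $y(Y)$ be the degree presented by the nodes that are not labeled $2$. Let $d(Y)$ be the degree presented by those of them that have a node labeled $2$ above them. Homomorphisms preserve both kinds of nodes, so $y$ and $d$ are well defined and monotone. For $p$-colored $F$ and $G\in\K$, form $F*G\in\K$ by attaching a copy of $G$ above each node of $F$, and adding one separate copy of $G$. This operation is monotone too. The obvious homomorphisms show that
\[
Y\leq y(Y)*2,\qquad Y\leq d(Y)*(y(Y)\sqcup2),\qquad C*2\leq Y\iff C\leq d(Y).
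\]
Now $y(Y)$ is the greatest $p$-colored degree below $Y$, and $C*2$ is the greatest $Y\in\K$ with $y(Y)\leq C$. So $y$ and $d$ are definable, and hence so is the family
\[
P(A,B)=\{Y\in\K: d(Y)\leq A\mbox{ and }y(Y)\leq B\}.
\]

By Lemma \ref{lem:root} we can define the set of colors of $\rho(B)$. So assume that $u=\rho(B)$ has both colors. We claim that $\check u$ is the least $A$ such that $P(A,B)$ has no greatest element, which will prove the lemma. By Wadge's lemma, every $A$ is below $u$ or above $\check u$.

Suppose $A\leq u$, and let $Y=A*(B\sqcup2)$. Then $d(Y)=A$ and $y(Y)\leq u\to B=B$. So $Y$ is the greatest element of $P(A,B)$.

Suppose, toward a contradiction, that $P(\check u,B)$ has a greatest element $Y$. This family contains $B\sqcup2$ and is closed under $0\to\cdot$. So $Y$ is a tree above $B\sqcup2$. In a presentation of $Y$ with a single root, let $N$ be the rooted tree of the nodes $t$ with $B\sqcup2\leq Y_t$. Let $v$ be the label of such a node. Then $v\leq d(Y)\leq\check u$. Also $v\to B\leq y(Y)\leq B$, so $v\leq u$. Hence $\check v$ is below both $u$ and $\check u$ as well.

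Let $C$ be presented by $N$ with each label $v$ changed to $\check v$. Then $C\leq u$ and $C\leq\check u$, so $C*(B\sqcup2)$ belongs to $P(\check u,B)$ and has a homomorphism into $Y$. This restricts to an order-preserving map $f\colon N\to N$. The iterates of the root under $f$ increase, and $N$ has no infinite branch, so $f$ has a fixed point. Its label $v$ satisfies $\check v\leq v$, which is impossible for a tree.
\end{proof}

\begin{proposition}\label{prop:labels}
The set $\Lab_0$ of labels is definable in $\W$.
\end{proposition}

\begin{proof}
We claim that a tree $T$ is a label if and only if all its obstructions are labels. One direction follows from Lemma \ref{lem:inv}. For the other, let $v\leq T$ be a label. Every label below $v\to T$ is below $T$. So $v\to T$ is above no obstruction of $T$, whence $v\to T=T$ and $v\leq\rho(T)$. By Observation \ref{obs:node}, $T=\rho(T)$.

It follows that a tree is a label if and only if $\rho(B)=B$ for every atom $B$ occurring in its name. This is definable by Lemmas \ref{lem:code} and \ref{lem:rho}.
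\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

Let $\W_\alpha$ be the set of countable joins of members of $\Lab_\alpha$. It is first-order definable from $\Lab_\alpha$: we have $X\in\W_\alpha$ if and only if every tree below $X$ is below a member of $\Lab_\alpha$ that is below $X$. The map $s_\alpha$ extends to an isomorphism from $\W$ onto $\W_\alpha$ that fixes the colors. So, if $\Lab_\alpha$ and $R\subseteq\T$ are $\Linf$-definable, then so is $s_\alpha[R]$, by relativizing the definition of $R$ to $\W_\alpha$. The same holds for first-order definability. By Proposition \ref{prop:labels}, Lemma \ref{lem:levels} and induction, every $\Lab_\alpha$ is $\Linf$-definable.

Next, every $p$-colored degree is $\Linf$-definable, by induction on a term for it. The colors are parameters. The least upper bound of countably many definable degrees is definable. We have just handled $s_\alpha U$. Finally, $u\to F$ is the least $p$-colored tree $T\geq F$ with $u\leq\rho(T)$, so Lemma \ref{lem:rho} applies.

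A degree is first-order definable from its finitely many obstructions, and also from its components. By induction on names, every degree is therefore $\Linf$-definable from the colors. An automorphism permutes the colors, which are the minimal elements of $\W\setminus\{\emptyset\}$, and it is now determined by that permutation. Every permutation occurs.

By Theorem \ref{thm:KM}(4) and Lemma \ref{lem:inv}, $X$ is $\bD^0_{n+1}$ if and only if $r_0^nX$ is a join of colors. Equivalently, every member of $s_0^n[\T]$ below $X$ is a color. By the first paragraph, this is a first-order condition. It is invariant under permutations of the colors, so the parameters can be quantified away. \qed

\section{The theory of the $\bD^0_2$ degrees}\label{sec:theory}

\subsection{Recognizing names}

The atoms of $\V$ are given by the difference hierarchy \cite{Wad83}. Apart from the colors, they are as follows. For distinct colors $i,j$, the trees in $\V$ with root label $i$ and with colors exactly $i,j$ form an increasing sequence $(A^{ij}_\alpha)_{\alpha<\om_1}$, and the dual of $A^{ij}_\alpha$ is $A^{ji}_\alpha$. For each limit $\lambda<\om_1$ there is also a self-dual atom $B^{ij}_\lambda=B^{ji}_\lambda=\bigsqcup_{\alpha<\lambda}A^{ij}_\alpha$. For a fixed pair, atoms with different indices are ordered by their indices, and $B^{ij}_\lambda$ is below $A^{ij}_\lambda$ and $A^{ji}_\lambda$. Atoms in this list that belong to different pairs are incomparable.

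For directed $X$, let $\mathrm{col}(X)$ be the set of colors $c$ such that $c\to Y\leq X$ whenever $Y\prec X$. By directedness, there is a tree $T\leq X$ such that
\begin{equation}\label{eq:col}
d\to T\not\leq X\quad\mbox{for every color } d\notin\mathrm{col}(X).
\end{equation}
So $\mathrm{col}(X)$ contains the colors of $\rho(T)$, and is nonempty. For the atoms we have $\mathrm{col}(i)=\mathrm{col}(A^{ij}_\alpha)=\{i\}$ and $\mathrm{col}(B^{ij}_\lambda)=\{i,j\}$.

\begin{proposition}\label{prop:recognize}
Let $\Z\subseteq\V$ be a finite antichain of directed degrees. Then $\Z=M(X)$ for some directed $X\in\V$ if and only if
\begin{enumerate}
\item[(a)] there is a color $c$ such that $\mathrm{col}(Z)\neq\{c\}$ for all $Z\in\Z$; and
\item[(b)] for each pair $p$, some member of $\Z$ is $p$-colored.
\end{enumerate}
In that case, $\mathrm{col}(X)$ is the set of colors $c$ as in {\rm(a)}.
\end{proposition}

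\begin{proof}
Let $\F$ be the set of degrees in $\W$ that are above no member of $\Z$. It contains $\emptyset$ and is closed under binary joins. We first show that $\F$ is closed under $c\to\cdot$ if and only if $c$ is as in (a).

Suppose $d\in\mathrm{col}(Z)$, $d\neq c$, and $Z\leq c\to Y$. For each tree $T\leq Z$ we have $d\to T\leq c\to Y$, and hence $T\leq Y$ by the root rule. So $Z\leq Y$. This gives one direction. Suppose instead that $\mathrm{col}(Z)=\{c\}$ for some $Z\in\Z$. Take a presentation of $Z$ whose labels are colors, and let $Y$ be the join of the trees $Z_t$ for the nodes $t$ not labeled $c$. Then $Z\leq c\to Y$. The tree given by \eqref{eq:col} for $Z$ is not below $Y$, so $Y<Z$. As $\Z$ is an antichain, $Y\in\F$, while $c\to Y\notin\F$.

If $\Z=M(X)$ for a directed $X\in\V$, then $\F=\{Y:Y\prec X\}$. So (a) and the last assertion follow, and (b) follows from Lemma \ref{lem:games}(1).

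Conversely, assume (a) and (b). For each $p$, let $\A_p$ be a $p$-valued partition whose degree is in $\Z$. Let $\B$ have its degree in $\F$. Wadge's lemma gives continuous maps $\theta_p$ with $\A_p(\theta_p(x))\neq\B(x)$. Then $\B(x)$ is the unique color $c$ such that $\A_p(\theta_p(x))\neq c$ for all $p\ni c$. So $\B$ reduces to a fixed function of the values $(\A_p(z_p))_p$, and this function is a $\bD^0_2$ partition. By Lemma \ref{lem:games}(3), $\F$ is a countable subset of $\V$. Let $X$ be its join. Every tree below $X$ is in $\F$, and by (a) every member of $\F$ is below a tree in $\F$. So $\F=\{Y:Y\prec X\}$. Hence $X$ is directed and $M(X)=\Z$.
\end{proof}

\subsection{The bi-interpretation}

Index the copies of $\om_1$ in $\Omega$ by the pairs of colors. We code $A^{ij}_\alpha$ and $B^{ij}_\alpha$ by the $\alpha$-th point of the copy $\{i,j\}$ together with a finite tag. The set of codes of atoms is definable in $\HF(\Omega)$, and so are the restrictions of $\leq$, $M$ and $\mathrm{col}$ to the atoms.

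By Proposition \ref{prop:recognize}, a finite set of names of degrees in $\V$ is itself such a name if and only if the degrees it lists form an antichain, satisfy (a) and (b), and include at most $k-3$ colors. The last condition says that the resulting degree is not an atom. Together with the recursions for $\leq$ and $\mathrm{col}$, this defines the set of names by recursion on hereditarily finite sets. Representing a degree by the names of its components, we get an interpretation of $\V$ in $\HF(\Omega)$.

In the other direction, the chains $\{A^{ij}_\alpha:\alpha<\om_1\}$ for $i<j$ form a copy of $\Omega$, and they are definable in $\V$ by Lemma \ref{lem:root}. So $\HF(\Omega)$ is interpreted in $\V$ by Lemma \ref{lem:code}.

The isomorphism between $\V$ and its doubly interpreted copy sends a degree to the set of the names of its components. We saw after Lemma \ref{lem:code} that this is definable. The corresponding isomorphism for $\HF(\Omega)$ decodes a finite membership graph and collapses it, so it is definable too. This proves the first half of Theorem \ref{thm:theory}.

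\begin{corollary}
A relation on $\V$ is first-order definable from the colors if and only if the corresponding relation on names is definable in $\HF(\Omega)$.
\end{corollary}

\subsection{Passing to computable ordinals}

Let $\Omega'\subseteq\Omega$ consist of the first $\om^\om$ points of each copy, where $\om^\om$ is now an ordinal power. The next lemma rests on the classical back-and-forth analysis of ordinals (see Karp \cite{Kar65}).

\begin{lemma}\label{lem:elem}
$\HF(\Omega')$ is an elementary substructure of $\HF(\Omega)$.
\end{lemma}

\begin{proof}
Write $\alpha\sim_n\beta$ if $\alpha=\beta$, or if $\alpha=\om^n\xi+\delta$ and $\beta=\om^n\zeta+\delta$ with $\xi,\zeta\geq1$ and $\delta<\om^n$. We claim that, if $\alpha\sim_{n+1}\beta$ and $\alpha=\alpha_0+1+\dots+1+\alpha_m$, then $\beta=\beta_0+1+\dots+1+\beta_m$ with $\alpha_j\sim_n\beta_j$ for all $j$. We may assume $\alpha\neq\beta$, so that $\beta=\om^{n+1}\zeta+\delta$ with $\zeta\geq1$ and $\delta<\om^{n+1}$. Let $i$ be the last index with $\alpha_i\geq\om^{n+1}$. For $j<i$, choose $\beta_j\sim_n\alpha_j$ below $\om^{n+1}$. For $j>i$, put $\beta_j=\alpha_j$. Let $\beta_i$ be $\om^{n+1}\zeta$ plus the remainder of $\alpha_i$ modulo $\om^{n+1}$. This proves the claim.

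Call two finite tuples of urelements {\em $n$-equivalent} if they have the same atomic type and cut each copy into intervals whose corresponding order types are $\sim_n$-equivalent. Every hereditarily finite set is obtained from a finite tuple of urelements by a finite pattern of braces. Atomic formulas depend only on the patterns and on the atomic type of the tuple. By the claim and induction, sets obtained by the same patterns from $n$-equivalent tuples satisfy the same formulas of quantifier rank $n$. Since $\om^\om\sim_n\om_1$ for all $n$, the lemma follows.
\end{proof}

The structure $\HF(\Omega')$ has a computable copy. So the theory of $\V$ is many-one reducible to true first-order arithmetic. Conversely, $\HF(\Omega)$ interprets arithmetic, and hence so does $\V$ with the colors as parameters. All enumerations of the colors are automorphic, so the parameters can be quantified away. Both reductions can be made injective by padding, and Myhill's theorem gives a computable isomorphism. This completes the proof of Theorem \ref{thm:theory}. The argument also shows that the degrees whose names use only ordinals below $\om^\om$ form a computable elementary substructure of $\V$.

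\begin{remark}\label{rem:open}
Theorem \ref{thm:names} and Lemma \ref{lem:code} hold for all of $\W$. What is missing for the theory of $\W$ is an analogue of Proposition \ref{prop:recognize}. Conditions (a) and (b) do not suffice there. For example, let $\Z$ consist of the $\mathbf\Sigma^0_2$-complete and $\mathbf\Pi^0_2$-complete degrees in the colors $0,1$, together with the other colors. Then $\F$ consists of $\emptyset$ and the degrees of all $\bD^0_2$ sets, and it has no join. We do not know whether the theory of $\W$ is reducible to true first-order arithmetic.
\end{remark}

\end{document}
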